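# Gibbs triangulations of polygons: Log-convexity, Markovian paths, and the Markovian hyperbolic triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each triangulation of the regular $n$-gon a weight equal to the product of the Euclidean lengths of its diagonals, raised to the power $-s$. For $s=0$, the scaling limit is Aldous's Brownian triangulation. We show that for $s=s_n\in[0,1]$, the scaling limit is the Möbius-invariant Markovian triangulation of Curien and Werner if and only if $s_n\to0$ and $s_n\sqrt n\to\infty$. This answers their question about natural discrete models with this limit. We deduce the result from a criterion for a class of concave edge costs. The class includes the cost $1+\log r$, which gives convergence with no parameter to tune.

The main step is to find the asymptotics of the partition functions, which solve a quadratic convolution equation with variable coefficients. We prove that they are log-convex, rewrite the equation along a Markovian path in the dual tree, and identify the limit by a maximum principle.

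## 1. Introduction

Let $\mathsf P_n$ be the polygon whose vertices are the $n$th roots of unity. Write $|d|$ for the Euclidean length of a diagonal $d$, in units of the side length. A random triangulation $\tau_n$ of $\mathsf P_n$ is a *Gibbs triangulation with edge cost $w$* if

$$
\mathbb P(\tau_n=\tau)=\frac1{Z_n}\prod_{d\text{ diagonal of }\tau}\frac1{w(|d|)}. \tag{1}
$$

Such a model is invariant under rotations of the polygon. It also has a spatial Markov property: given that a diagonal is present, its two sides are triangulated independently. Length-dependent weights for triangulations of the square lattice were studied by Caputo, Martinelli, Sinclair and Stauffer [6].

For $w\equiv1$, Aldous [2] showed that $\tau_n$ converges to the Brownian triangulation of the disc. Curien and Kortchemski [8] found the same limit for several other non-crossing configurations. Different limits arise from dissections with large faces (Kortchemski [11]) and from the successive insertion of random chords (Curien and Le Gall [9]). See [7] for a survey.

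Curien and Werner [10] worked directly in the continuum. They proved that exactly one random complete triangulation $\mathbf T$ of the hyperbolic plane is both Möbius-invariant and Markovian. It is much thinner than the Brownian triangulation: its edges form a set of dimension $1$ rather than $3/2$. In [10], Section 6, they ask which natural discrete models have $\mathbf T$ as their scaling limit. We know of no published answer. Our main result, Theorem 3, finds such models arbitrarily close to the uniform one:

1. For the cost $w(r)=r^{s_n}$ with $s_n\in[0,1]$, we have $\tau_n\to\mathbf T$ if and only if $n^{-1/2}\ll s_n\ll1$.
2. For the fixed cost $w(r)=1+\log r$, we have $\tau_n\to\mathbf T$.
3. Both are cases of a necessary and sufficient condition on the logarithmic derivative $rw'(r)$ at the scale of the diameter.

Section 2 states these results and sets up the recursion for the partition functions. The recursion has no explicit solution that we know of, and it contains several scales. For the cost $r^s$, one expects Catalan behaviour below length $s^{-2}$, and the macroscopic law is decided by terms of relative order $s$. We deal with this in Sections 3 and 4, where we establish the following.

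4. For every cost in our class, the partition functions are log-convex and satisfy a doubling inequality (Lemmas 6 and 7).
5. Under the condition of point 3, the partition function beyond a macroscopic diagonal is, up to a geometric factor, asymptotically proportional to the inverse length of that diagonal (Proposition 12).
6. Beyond such a diagonal, the triangulation has the same limit as the critical beta-splitting model of Aldous [3, 4], in every half-plane coordinate (Proposition 13).

Möbius invariance of the limit follows from points 5 and 6. The uniqueness theorem of [10] then identifies the limit as $\mathbf T$.

## 2. Gibbs triangulations and their Markovian paths

In Section 2.1 we recall what we need from [10]. Section 2.2 states the limit theorem, and Section 2.3 introduces the partition functions.

### 2.1. Ideal triangulations

An *ideal triangle* is the open region of the unit disc $\mathbb D$ bounded by the hyperbolic geodesics between three distinct boundary points. Let $\mathcal T$ be the locally compact space of ideal triangles. A *cap* is a hyperbolic half-plane, so each triangle is bordered by three caps.

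Let $\mathbb T$ be the space of collections of pairwise disjoint ideal triangles. We give it the vague topology, generated by the maps $\tau\mapsto\sum_{\Delta\in\tau}h(\Delta)$ for $h\in C_c(\mathcal T)$. A compact subset of $\mathcal T$ contains boundedly many disjoint triangles, and overlapping triangles still overlap after a small perturbation. Hence these maps are bounded, and $\mathbb T$ is compact and metrisable. We view a triangulation of $\mathsf P_n$ as an element of $\mathbb T$ by drawing its edges as geodesics.

Let $\nu$ be the measure on $\mathcal T$ whose density at the corners $\{a,b,c\}$ is proportional to

$$
\frac1{|a-b|\,|b-c|\,|c-a|},
$$

normalised by $\nu(0\in\Delta)=1$. It is Möbius-invariant ([10], Section 2.1).

A random element of $\mathbb T$ is *complete* if it almost surely covers almost all of $\mathbb D$. For a complete one, choose uniformly one of the three caps of the triangle containing $0$. The triangulation is *Markovian* if, given this cap, its part in this cap is independent of its parts in the other two.

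**Theorem 1** (Curien and Werner [10], Sections 2.2 and 2.3). *There is exactly one law of a complete, Möbius-invariant, Markovian triangulation $\mathbf T$. It satisfies $\mathbb E\sum_{\Delta\in\mathbf T}h(\Delta)=\int h\,d\nu$ for measurable $h\ge0$.*

### 2.2. Admissible costs and the limit theorem

**Definition 2** (Admissible cost). A $C^1$ function $w$ on $[1,\infty)$ is *admissible* if it is concave, $w(1)=1$, $0\le w'(1)\le1$, and $\kappa(r):=rw'(r)$ is nondecreasing.

An admissible cost is nondecreasing, with $w(2)\le2$. The circumscribed circle of $\mathsf P_n$ has diameter $R_n=1/\sin(\pi/n)$ in our units.

**Theorem 3.** *Let $\tau_n$ be the Gibbs triangulation of $\mathsf P_n$ with an admissible cost $w_n$, and let $\kappa_n(r)=rw_n'(r)$. Then $\tau_n\to\mathbf T$ in distribution in $\mathbb T$ if and only if*

$$
\sqrt n\,\kappa_n(R_n)\to\infty\qquad\text{and}\qquad\frac{\kappa_n(tR_n)}{\kappa_n(R_n)}\to1\quad\text{for all }t\in(0,1). \tag{2}
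$$

We prove the two implications in Sections 4.2 and 4.3. Points 1 and 2 of the Introduction are immediate consequences.

**Corollary 4.**

(i) *For $w_n(r)=r^{s_n}$ with $s_n\in[0,1]$, we have $\tau_n\to\mathbf T$ if and only if $s_n\to0$ and $s_n\sqrt n\to\infty$.*

(ii) *For $w_n(r)=1+a_n\log r$ with $a_n\in[0,1]$, we have $\tau_n\to\mathbf T$ if and only if $a_n\sqrt n\to\infty$.*

*Proof.* In (ii), $\kappa_n\equiv a_n$. In (i), $\kappa_n(r)=s_nr^{s_n}$, so the second condition in (2) says $s_n\to0$. The first is equivalent to $s_n\sqrt n\to\infty$, because $R_n^{s_n}\ge1$ always, and $R_n^{s_n}\to1$ along any subsequence on which $s_n\sqrt n$ is bounded. ∎

**Remark 5.** Theorem 3 also gives convergence in the Hausdorff sense used in [2]. Let $L(\tau)\subset\overline{\mathbb D}$ be the closure of the union of the edges of $\tau$, and suppose $\tau_n\to\tau$ with $\tau$ complete. Any subsequential Hausdorff limit of $L(\tau_n)$ contains the edges of $\tau$ and avoids its open triangles. These triangles are dense, so the limit is $L(\tau)$.

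### 2.3. Partition functions and a Markovian path

We now drop the index $n$ from $w_n$ and $R_n$, write $\kappa$ for $\kappa_n(R_n)$, and take $n\ge6$. The letters $c,C$ denote positive constants that do not depend on $n$ or $\varepsilon$. Put

$$
M=\lfloor n/2\rfloor,\qquad\theta_m=\pi m/n,\qquad\ell_m=R\sin\theta_m,\qquad W_m=w(\ell_m).
$$

Thus $\ell_m\le m$ is the length of a chord spanning $m$ sides. The sequence $W_1=1,W_2,\dots,W_M$ is concave and nondecreasing. Since $\ell_m/m$ decreases,

$$
W_j-W_i\le\kappa\log(j/i),\qquad1\le i\le j\le M. \tag{3}
$$

For a parameter $x>0$, define $Y_1=x$ and

$$
W_mY_m=S_m:=\sum_{i=1}^{m-1}Y_iY_{m-i},\qquad2\le m\le n-1. \tag{4}
$$

Then $Y_m$ is $x^m$ times the total weight of the triangulations of the polygon cut off by a chord spanning $m$ sides, including the weight of that chord. Changing $x$ multiplies $Y_m$ by a geometric factor and does not affect the model. We call this a *tilt*.

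If the corners of a triangle $\Delta$ cut the boundary of $\mathsf P_n$ into arcs of $i,j,k$ sides, then

$$
\mathbb P(\Delta\in\tau_n)=\frac{Y_iY_jY_k}{x^nZ_n}. \tag{5}
$$

Given this event, the three caps are triangulated independently. In each, an arc of $m$ sides is recursively split into arcs of $i$ and $m-i$ sides with probability

$$
q_m(i)=\frac{Y_iY_{m-i}}{W_mY_m}. \tag{6}
$$

Now set

$$
U_m=\ell_mY_m,\qquad f_i=2Y_i\cos\theta_i,\qquad A_m=\sum_{i\le m}f_i,\qquad P_m=\sum_{i\le m}iY_i.
$$

Multiply (4) by $\ell_m=\ell_{m-i}\cos\theta_i+\ell_i\cos\theta_{m-i}$ and use the symmetry $i\leftrightarrow m-i$. This gives

$$
W_mU_m=\sum_{i=1}^{m-1}f_iU_{m-i},\qquad2\le m\le M. \tag{7}
$$

All terms in (7) are nonnegative. After division by $W_mU_m$, they are the transition probabilities of a path in the dual tree. At a split $(i,m-i)$, this path enters the second arc with probability $\ell_{m-i}\cos\theta_i/\ell_m$, whereas a tagged particle would do so with probability $(m-i)/m$. Describing a symmetric splitting rule through a Markovian path that is not size-biased is a technique of Pitman and Winkel [12]. The path chosen here is adapted to the circle, and it will make $U_m$ asymptotically constant.

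## 3. Asymptotics of the partition functions

Section 3.1 collects bounds that hold for every admissible cost. In Section 3.2 we pass to the limit in (7) and classify the solutions of the limiting equation. Section 3.3 combines the two.

### 3.1. Log-convexity and doubling

The next lemma is a quadratic analogue of the log-convexity theorem of de Bruijn and Erdős [5] for renewal sequences.

**Lemma 6.** *The sequence $Y_1,\dots,Y_M$ is log-convex.*

*Proof.* The statement is invariant under tilts. By concavity of $W$, we have $Y_1Y_3/Y_2^2=2W_2/W_3\ge1$.

Suppose that $Y_1,\dots,Y_m$ is log-convex, where $3\le m<M$. Tilt so that $Y_{m-1}=Y_m=:y$. Then $Y_1,\dots,Y_m$ is nonincreasing and convex, so $D_j:=Y_{j-1}-2Y_j+Y_{j+1}\ge0$ for $2\le j\le m-1$. These second differences sum to $Y_1-Y_2$. Therefore

$$
\begin{aligned}
S_{m+1}-2S_m+S_{m-1}&=\sum_{i=1}^{m-2}Y_iD_{m-i}+Y_{m-1}(Y_2-2Y_1)+Y_mY_1\\
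&\ge y(Y_1-Y_2)+y(Y_2-2Y_1)+yY_1=0.
\end{aligned}
$$

By (4) and concavity, $W_{m+1}Y_{m+1}\ge(2W_m-W_{m-1})y\ge W_{m+1}y$. Hence $Y_{m-1}Y_{m+1}\ge Y_m^2$. ∎

The *standard tilt* is the one with $Y_{M-1}=Y_M$. For this tilt, the numbers $\lambda_m=\log(Y_{m-1}/Y_m)$, $2\le m\le M$, are nonincreasing and $\lambda_M=0$. In particular, $Y_1\ge\dots\ge Y_M$.

**Lemma 7** (Doubling). *For the standard tilt:*

(i) *$Y_{\lfloor M/2\rfloor}\le2Y_M$, and $0\le\lambda_m\le17/m$ for $2\le m\le M$;*

(ii) *$Y_m\ge e^{-17}(W_m-W_{m-1})$ for $3\le m\le M$;*

(iii) *$e^{-9}\le x\le2$.*

*Proof.* Fix $3\le m\le M$ and let $h=\lfloor m/2\rfloor$. The tilted sequence $\tilde Y_i=e^{i\lambda_m}Y_i$ is nonincreasing on $\{1,\dots,m\}$, with $\tilde Y_{m-1}=\tilde Y_m=:y$. Subtracting the equations (4) for $m$ and $m-1$ gives, for either parity of $m$,

$$
(W_m-W_{m-1})y=\tilde Y_h^2-2\sum_{i=1}^{m-1-h}\tilde Y_i\big(\tilde Y_{m-1-i}-\tilde Y_{m-i}\big).
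$$

In the sum we have $\tilde Y_i\ge\tilde Y_h$, and the differences add up to $\tilde Y_h-y$. Thus

$$
0\le(W_m-W_{m-1})y\le\tilde Y_h(2y-\tilde Y_h)\le y^2. \tag{8}
$$

In particular $\tilde Y_h\le2y$. For $m=M$, this is the first claim of (i). In general it reads $\sum_{j=h+1}^m(\lambda_j-\lambda_m)\le\log2$, so

$$
(k-h)(\lambda_k-\lambda_m)\le\log2,\qquad h<k\le m.
$$

Given $2\le k<M$, take $m=\min(M,\lceil3k/2\rceil)$. Then $k-h\ge k/8$, and so $\lambda_k\le\lambda_m+8\log2/k$. Iterating until we reach $M$ gives $\lambda_k\le24\log2/k\le17/k$.

Inequality (8) also gives $e^{m\lambda_m}Y_m=y\ge W_m-W_{m-1}$, whence (ii). Finally, $W_2Y_2=x^2$ means that $x=W_2e^{-\lambda_2}$, whence (iii). ∎

**Lemma 8.** *There is an absolute constant $C$ such that, for the standard tilt,*

$$
P_m\le C(\kappa m+\sqrt m),\qquad1\le m\le M.
$$

The term $\sqrt m$ is the size of $P_m$ for the critically tilted Catalan numbers. The first condition in (2) makes it negligible at macroscopic scales. The proof of Lemma 8 is in the Appendix.

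### 3.2. The limit equation

**Definition 9** (Profile). Consider a sequence of values of $n$, each with a choice of tilt and a constant $K=K_n>0$. A function $u:(0,\pi/2]\to(0,\infty)$ is a *profile* of this sequence if:

- (P1) $U_m/K\to u(\theta)$ whenever $m\le M$ and $\theta_m\to\theta\in(0,\pi/2]$;
- (P2) $|\log(Y_{m-1}/Y_m)|\le C/m$ for $2\le m\le M$;
- (P3) $P_{\lfloor\varepsilon n\rfloor}\le nK(C\varepsilon+o(1))$ for each fixed $\varepsilon\in(0,1/4]$.

By (P2), $U_m\le m Y_m\le CP_m/m$. So a profile satisfies

$$
u\le C\qquad\text{and}\qquad|u(\theta)-u(\theta-\alpha)|\le C\alpha/\theta\quad\text{for }0\le\alpha\le\theta/2. \tag{9}
$$

For a positive function $u$ satisfying (9), define

$$
g_u(\theta)=\int_0^\theta u(\alpha)\cot\alpha\left(1-\frac{u(\theta-\alpha)}{u(\theta)}\right)d\alpha.
$$

**Lemma 10.** *Let $u$ be a profile. If $m,m'\le M$, $\theta_m\to\theta>0$ and $\theta_{m'}\to\theta'>0$, then*

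$$
\frac{A_{m-1}-W_m}{2K}\to g_u(\theta)\qquad\text{and}\qquad\frac{A_{m-1}-A_{m'-1}}{2K}\to\int_{\theta'}^\theta u(\alpha)\cot\alpha\,d\alpha.
$$

*Proof.* We have $f_i=2U_i\cot\theta_i/R$ and $1/R\sim\pi/n$, so the second limit is that of a Riemann sum. For the first, (7) gives

$$
A_{m-1}-W_m=\sum_{i=1}^{m-1}f_i\left(1-\frac{U_{m-i}}{U_m}\right).
$$

Fix a small $\varepsilon$, and let constants depend on $\theta$. For $i\le\varepsilon n$, the bracket is $O(i/n)$ by (P2), so these terms contribute at most $CP_{\lfloor\varepsilon n\rfloor}/n$ in absolute value. For $j=m-i\le\varepsilon n$, we have $f_i\le CK/n$ and $U_j\le jY_j$, so these terms contribute at most $C(K\varepsilon+P_{\lfloor\varepsilon n\rfloor}/n)$. By (P3), both bounds are at most $K(C\varepsilon+o(1))$. The remaining terms form a Riemann sum. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

**Proposition 11** (Rigidity). *Let $u\ge c>0$ satisfy (9). Suppose that $y=u/\sin$ is nonincreasing and log-convex on $(0,\pi/2]$, that $y(\pi/4)\le2y(\pi/2)$, and that*

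$$
g_u(\theta)-g_u(\theta')=\int_{\theta'}^\theta(u(\alpha)-1)\cot\alpha\,d\alpha,\qquad0<\theta'<\theta\le\pi/2. \tag{10}
$$

*Then $u(\theta)=e^{-\lambda\theta}$ for some $\lambda\in\mathbb R$.*

*Proof.* We first tilt to obtain a boundary condition at $\pi/2$. For $u_\lambda(\theta)=e^{\lambda\theta}u(\theta)$, the definition of $g$ gives

$$
g_{u_\lambda}(\theta)=g_u(\theta)+\int_0^\theta u(\alpha)\cot\alpha\,(e^{\lambda\alpha}-1)\,d\alpha.
$$

Hence $u_\lambda$ also satisfies (10). Moreover, $g_{u_\lambda}(\pi/2)$ is continuous in $\lambda$, and it tends to $-\infty$ as $\lambda\to-\infty$ because $u\ge c$. For $\lambda=2$, we have

$$
g_{u_2}(\pi/2)=\int_0^{\pi/2}y(\alpha)\left(e^{2\alpha}\cos\alpha-\cos^2\alpha\,\frac{y(\pi/2-\alpha)}{y(\pi/2)}\right)d\alpha.
$$

On $[\pi/4,\pi/2]$, discard the positive term and substitute $\alpha\mapsto\pi/2-\alpha$ in the negative one. This yields

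$$
g_{u_2}(\pi/2)\ge\int_0^{\pi/4}y(\alpha)\left(e^{2\alpha}\cos\alpha-\frac{y(\pi/2-\alpha)}{y(\pi/2)}\right)d\alpha.
$$

On $[0,\pi/4]$, we have $\cos\alpha\ge e^{-\alpha}$, while log-convexity bounds the fraction by $2^{4\alpha/\pi}\le e^\alpha$. So the integral is nonnegative. We can therefore fix $\lambda\le2$ such that $v=u_\lambda$ and $G=g_v$ satisfy $G(\pi/2)=0$. By (9) and $u\ge c$, the function $G$ is bounded.

Next, for fixed $\theta\in(0,\pi/2)$, consider the kernel

$$
k(\beta)=v(\theta-\beta)\cot(\theta-\beta)\tan\beta=e^{\lambda\theta}\,y(\theta-\beta)\cos(\theta-\beta)\,e^{-\lambda\beta}\tan\beta,\qquad0\le\beta<\theta.
$$

It vanishes at $0$. It is nondecreasing, since $y$ and $\cos$ are nonincreasing and $(\log\tan)'\ge2\ge\lambda$.

For $\varepsilon\ne0$, put $H=G+\varepsilon\log\sin$. Then $H(\pi/2)=0$, and (10) gives $H'=(v-1+\varepsilon)\cot$. At any critical point $\theta\in(0,\pi/2)$ of $H$, we have $v(\theta)=1-\varepsilon$, and so

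$$
G(\theta)v(\theta)=-\int_0^\theta k(\beta)H'(\beta)\,d\beta=-\int_{(0,\theta)}\big(H(\theta)-H(\gamma)\big)\,dk(\gamma). \tag{11}
$$

The first integral converges absolutely by (9), which justifies the use of Fubini's theorem.

Let $\varepsilon>0$, so that $H(0+)=-\infty$. If $H$ took a positive value, it would have a positive maximum at an interior point $\theta$. Then (11) would give $H(\theta)\le G(\theta)\le0$, a contradiction. Thus $H\le0$. For $\varepsilon<0$, the same argument at a negative minimum gives $H\ge0$. Letting $\varepsilon\to0$ from both sides shows that $G\equiv0$, and hence $v\equiv1$ by (10). ∎

### 3.3. Inverse-length asymptotics

**Proposition 12.** *Assume (2). Put $K=\kappa/2$, and choose the tilt with $U_M=K$. Then (P2) and (P3) hold, and for every $\delta>0$,*

$$
Y_m=(1+o(1))\,\frac K{\ell_m}\qquad\text{uniformly for }\delta n\le m\le(1-\delta)n. \tag{12}
$$

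*Proof.* By (2) and the monotonicity of $\kappa_n$, whenever $\theta_m\to\theta\in(0,\pi)$,

$$
\frac{W_m-W_M}{2K}\to\log\sin\theta\qquad\text{and}\qquad\frac{\ell_m(W_m-W_{m-1})}{2K}\to\cos\theta. \tag{13}
$$

*Arcs of at most $M$ sides.* We start with the standard tilt. Lemma 7(i) gives (P2). Lemma 8 and $\kappa\sqrt n\to\infty$ give (P3) and $U_M\le CK$. Lemma 7(ii) at $\lfloor M/2\rfloor$, together with (13) and Lemma 7(i), gives $U_M\ge cK$.

By the Arzelà–Ascoli theorem, every subsequence has a further subsequence with a profile $u$. Lemmas 6 and 7(i) show that $y=u/\sin$ is nonincreasing and log-convex, with $y(\pi/4)\le2y(\pi/2)$. Lemma 7(ii) and (13) give $u(\theta)\ge c\cos\theta$, and the bound on $y(\pi/4)$ improves this to $u\ge c$. Lemma 10 and (13) give (10). By Proposition 11, $u$ is an exponential.

Passing to the tilt with $U_M=K$ multiplies $Y_m$ by $(K/U_M)^{m/M}$. This preserves (P2) and (P3), and turns each exponential profile into the constant $1$. So (12) holds for $\delta n\le m\le M$. We use this tilt from now on.

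*Arcs of more than $M$ sides.* Let $e_{m,i}=2$ for $i<m/2$, and $e_{m,m/2}=1$. We claim that, uniformly for $M\le m\le(1-\delta)n$,

$$
\sum_{i\le m/2}e_{m,i}Y_i\frac{\ell_m}{\ell_{m-i}}=W_m+o(K). \tag{14}
$$

It suffices to consider $\theta_m\to\theta\in[\pi/2,\pi)$. From the left side of (14), subtract the exact expression $W_M=\sum_{i\le M/2}e_{M,i}Y_iY_{M-i}/Y_M$.

For $i\le\varepsilon n$, both $\ell_m/\ell_{m-i}$ and $Y_{M-i}/Y_M$ equal $1+O(i/n)$. By (P3), these indices contribute at most $K(C\varepsilon+o(1))$ to the difference. By the first part of the proof, the other indices contribute $2K(I(\theta)-I(\pi/2)+o(1))$, where

$$
I(\theta)=\int_{\pi\varepsilon}^{\theta/2}\frac{\sin\theta\,d\alpha}{\sin\alpha\,\sin(\theta-\alpha)}=\log\frac{\sin(\theta-\pi\varepsilon)}{\sin\pi\varepsilon}.
$$

As $\varepsilon\to0$, we have $I(\theta)-I(\pi/2)\to\log\sin\theta$. So (14) follows from (13).

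Now write (4) as

$$
U_m=\sum_{i\le m/2}p_{m,i}U_{m-i},\qquad p_{m,i}=\frac{e_{m,i}Y_i\ell_m}{W_m\ell_{m-i}}.
$$

By (14), $\sum_ip_{m,i}=1+o(K/W_m)$. The indices $i\in[n/8,n/5]$ alone carry mass at least $cK/W_m$. Hence, for fixed $\eta\in(0,1)$ and large $n$,

$$
\sum_ip_{m,i}e^{-\eta i/n}\le1\le\sum_ip_{m,i}e^{\eta i/n},\qquad M<m\le(1-\delta)n.
$$

Induction on $m$, starting from the range $n/5\le m\le M$, gives

$$
(1-\eta)e^{-\eta m/n}\le U_m/K\le(1+\eta)e^{\eta m/n},\qquad n/5\le m\le(1-\delta)n.
$$

Since $\eta$ is arbitrary, this completes the proof of (12). ∎

## 4. Convergence to the Markovian hyperbolic triangulation

We first find the limit inside one cap. We then assemble three caps around a triangle to prove that (2) is sufficient. Finally, we run the argument of Section 3 backwards to prove that it is necessary.

### 4.1. Caps and critical beta-splitting

Let $B_k$ be the random triangulation of the ideal polygon with vertices $0,1/k,\dots,1$ in the upper half-plane $\mathbb H$, defined recursively as follows. A block of $j\ge2$ consecutive intervals is split after the $h$th one with probability proportional to $1/(h(j-h))$, $1\le h<j$. This is the critical beta-splitting rule [3, 4]. We compare our model with $B_k$ by sampling boundary points, in the manner of Aldous's treatment of continuum trees [1].

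**Proposition 13.** *Assume (2). The laws of $B_k$ converge to a law $\sigma$ with the following property. Let $O_n$ be caps bounded by diagonals of $\mathsf P_n$ and converging to a cap $O$. Let $\tau_n'$ be the triangulation generated in $O_n$ by (6). Then $\phi(\tau_n')\to\sigma$ in distribution for every Möbius map $\phi:\mathbb D\to\mathbb H$ that sends the boundary arc of $O$ onto $[0,1]$.*

*Proof.* Choose Möbius maps $\phi_n\to\phi$ that send the arc of $O_n$ onto $[0,1]$. It suffices to study $\phi_n(\tau_n')$. Its vertices divide $[0,1]$ into gaps whose lengths lie between $c/n$ and $C/n$. We call an interval between two vertices a *block*.

Consider a block of length at least $\delta$, made of $m$ gaps, with endpoints corresponding to $a,b\in\partial\mathbb D$. Let $z_i\in\partial\mathbb D$ be its $i$th interior vertex, and let $\xi_i\in(0,1)$ be the relative position of $\phi_n(z_i)$ in the block. We claim that for fixed $1\le h<j$, uniformly over such blocks,

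$$
\frac{W_m}K\sum_{i=1}^{m-1}q_m(i)\binom jh\xi_i^h(1-\xi_i)^{j-h}\longrightarrow\binom jh\int_0^1\xi^h(1-\xi)^{j-h}\frac{d\xi}{\xi(1-\xi)}=\frac j{h(j-h)}. \tag{15}
$$

We have $\xi_i(1-\xi_i)\le C\min(i,m-i)/n$. So by (12) and (P3), the indices with $\min(i,m-i)\le\varepsilon n$ contribute at most $C\varepsilon+o(1)$. For the other indices, (12) gives

$$
\frac{W_m}Kq_m(i)\sim\frac\pi n\,\frac{\sin\theta_m}{\sin\theta_i\,\sin\theta_{m-i}}.
$$

This is a discretisation of the measure $d\log(|z-a|/|z-b|)$ on the arc. A Möbius map changes the ratio $|z-a|/|z-b|$ by a constant factor. The measure is therefore carried to $d\log(\xi/(1-\xi))$, which proves (15).

Now sample $k$ uniform points in $[0,1]$, independently of each other and of $\tau_n'$. Reveal the splits one at a time, recording only how many sample points fall in each block. Given this information, the points in each unexplored block are independent and uniform, and these blocks are triangulated independently by (6).

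Call a split *effective* if both parts contain sample points. Consider a block of length at least $\delta$ that contains $j\ge2$ points, and condition on its split being effective. By (15), the number of points in the left part then follows the critical beta-splitting rule, up to a uniform error $o(1)$. Except with probability at most $k^2\delta$, the sample points are at mutual distances at least $\delta$. On that event, for large $n$, there are exactly $k-1$ effective splits, all in blocks of length at least $\delta$.

Let $F$ be the empirical distribution function of the sample. Apply $F$ to the corners of the triangles of $\phi_n(\tau_n')$, and discard the images that degenerate. What remains are the triangles of the effective splits. Letting $n\to\infty$ and then $\delta\to0$, we see that this image converges in distribution to $B_k$.

Finally, fix a metric on the space of triangulations. Moving all corners by a small amount changes each sum $\sum_\Delta h(\Delta)$, $h\in C_c(\mathcal T)$, by a small amount, uniformly over triangulations. By the Glivenko–Cantelli theorem, the Prohorov distance therefore satisfies

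$$
\lim_{k\to\infty}\limsup_{n\to\infty}d_{\rm P}\big(\phi_n(\tau_n'),B_k\big)=0.
$$

So the laws of $B_k$ form a Cauchy sequence, and $\phi_n(\tau'_n)$ converges to their limit. ∎

The law of $\tau_n'$ does not depend on $\phi$. Consequently $\sigma_O:=\phi^{-1}(\sigma)$ depends only on the cap $O$, and

$$
\psi(\sigma_O)=\sigma_{\psi(O)}\qquad\text{for every Möbius map }\psi\text{ of }\mathbb D. \tag{16}
$$

### 4.2. Möbius invariance of the limit

*Proof of the "if" part of Theorem 3.* Let $\nu_n=\sum_\Delta\mathbb P(\Delta\in\tau_n)\delta_\Delta$, and use the tilt of Proposition 12. By (5) and (12), $\nu_n/c_n\to\nu$ vaguely, where $c_n$ is a fixed constant multiple of $K^3/(x^nZ_n)$.

We first show that $c_n\to1$. Since $\tau_n$ triangulates a polygon containing the origin,

$$
\nu_n(0\in\Delta)\le1\le\nu_n(0\in\overline\Delta). \tag{17}
$$

If $0\in\overline\Delta$, all three arcs of $\Delta$ have at most $n/2$ sides. At most $n(i+1)$ such triangles have a shortest arc of $i$ sides. If $i\le\varepsilon n\le n/4$, their other two arcs have between $n/4$ and $n/2$ sides. So the total $\nu_n/c_n$-mass of those with $i\le\varepsilon n$ is at most

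$$
\frac C{K^3}\cdot n\cdot\frac{K^2}{n^2}\,P_{\lfloor\varepsilon n\rfloor}\le C\varepsilon+o(1).
$$

The remaining triangles lie in a compact subset of $\mathcal T$, and $\nu(0\in\partial\Delta)=0$. Hence both outer terms of (17) equal $c_n(1+o(1))$, and $c_n\to1$.

For $\Delta\in\mathcal T$, let $Q_\Delta$ be the law of the triangulation that consists of $\Delta$ and of independent samples from $\sigma_O$ in its three caps $O$. By (16), $\psi(Q_\Delta)=Q_{\psi(\Delta)}$. By Proposition 13, if $\Delta_n\to\Delta$, then the law of $\tau_n$ given $\Delta_n\in\tau_n$ converges to $Q_\Delta$.

Let $T$ be a subsequential limit of $\tau_n$ in the compact space $\mathbb T$. For $h\in C_c(\mathcal T)$ and $\Psi\in C(\mathbb T)$, we obtain

$$
\mathbb E\Big[\Psi(T)\sum_{\Delta\in T}h(\Delta)\Big]=\int h(\Delta)\,Q_\Delta(\Psi)\,\nu(d\Delta). \tag{18}
$$

By monotone approximation, (18) also holds for $h(\Delta)=\mathbf 1_{\{z\in\Delta\}}$, for any $z\in\mathbb D$.

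Taking $\Psi=1$ shows that each $z$ is covered almost surely, so $T$ is complete. Taking general $\Psi$ shows that, for every $z$, the law of $T$ is

$$
\int_{\{z\in\Delta\}}Q_\Delta\,\nu(d\Delta).
$$

A Möbius map $\psi$ transforms this expression for $z$ into the same expression for $\psi(z)$. So $T$ is Möbius-invariant. The expression for $z=0$ shows that, given the triangle containing $0$, the three caps $O$ carry independent triangulations with laws $\sigma_O$. So $T$ is Markovian. By Theorem 1, $T$ has the law of $\mathbf T$. ∎

### 4.3. Necessity of the conditions

*Proof of the "only if" part of Theorem 3.* Suppose $\tau_n\to\mathbf T$. By Theorem 1, $\nu_n\to\nu$ vaguely. It suffices to show that every subsequence has a further subsequence along which (2) holds.

*The profile is constant.* Take the standard tilt and $K=U_M$. By Lemma 7, (P2) holds, and along a further subsequence (P1) holds with a positive, locally Lipschitz function $u$.

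Compare (5) with the density of $\nu$ on triangles containing the origin. We find that $u(\alpha)u(\beta)u(\gamma)$ is constant on the set where $\alpha+\beta+\gamma=\pi$ and $\alpha,\beta,\gamma<\pi/2$. Varying $\alpha$ and $\beta$ with $\gamma$ fixed shows that $(\log u)'$ is almost everywhere constant. So $u$ is an exponential.

After multiplying $x$ by a factor $e^{O(1/n)}$ and resetting $K=U_M$, we may assume $u\equiv1$. Property (P2) persists, and $x\ge c$ by Lemma 7(iii). The same comparison gives $cK^3\le x^nZ_n\le CK^3$.

To verify (P3), we may take $\varepsilon<1/4$. The triangles that contain $0$ and have an arc of at most a fraction $\varepsilon$ of the circle have $\nu$-mass at most $C\varepsilon$. Since $\nu_n(0\in\Delta)\le1=\nu(0\in\Delta)$, their $\nu_n$-mass is at most $C\varepsilon+o(1)$. For $2\le i\le\varepsilon n$, at least $n(i-1)$ triangles containing $0$ have a shortest arc of $i$ sides. By (5), each has probability at least $cY_i/(n^2K)$. Together with $Y_1\le CY_2$, this gives (P3).

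*The second condition in (2).* Lemma 10 now applies, with $g_u=0$. For $m,m'\le M$ with $\theta_m\to\theta>0$ and $\theta_{m'}\to\theta'>0$, it gives

$$
\frac{A_{m-1}-W_m}{2K}\to0\qquad\text{and}\qquad\frac{W_m-W_{m'}}{2K}\to\log\frac{\sin\theta}{\sin\theta'}. \tag{19}
$$

Since $w$ is monotone, $(w(tR)-w(t'R))/(2K)\to\log(t/t')$ for $t,t'\in(0,1)$. Since $\kappa_n$ is monotone, it follows that $\kappa_n(tR)/(2K)\to1$ for $t\in(0,1)$. Admissibility gives

$$
\kappa_n(tR)\le\kappa_n(R)\le\kappa_n(tR)/t.
$$

Letting $t\uparrow1$ shows that $\kappa\sim2K$, and the second condition follows.

*The first condition in (2).* Sum (7) over $2\le m\le M$, and use $W_1U_1=x$. With $A_0=0$, this gives

$$
\begin{aligned}
x&=\sum_{j=1}^MU_j(W_j-A_{M-j})\\
&=\sum_{j=1}^MU_j(W_j-W_M)+(W_M-A_M)\sum_{j=1}^MU_j+\sum_{i=1}^Mf_i\sum_{j=M-i+1}^MU_j.
\end{aligned}
$$

Divide by $2K^2n/\pi$, and consider the three terms in turn.

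- The first is a sum of nonpositive terms. By (19), its upper limit is at most $\int_0^{\pi/2}\log\sin\alpha\,d\alpha$.
- The second tends to $0$, by (19), (P3) and $f_M=O(K/n)$.
- The third tends to $\int_0^{\pi/2}\alpha\cot\alpha\,d\alpha$. Indeed, the indices $i\le\varepsilon n$ contribute at most $C\varepsilon+o(1)$ by (P3). For the other indices, the inner sum is $Ki+o(Kn)$ by (P1) and (P3).

Integration by parts shows that the two integrals sum to zero. Hence $x/(K^2n)\to0$. Since $x\ge c$ and $\kappa\sim2K$, we conclude that $\kappa\sqrt n\to\infty$. ∎

This completes the proof of Theorem 3, and with it points 1–3 of the Introduction.

## Appendix: Proof of Lemma 8

All constants here are absolute. We use the standard tilt, so that $Y_1\ge\dots\ge Y_M$ and $Y_1\le2$. In particular,

$$
m^2Y_m\le2P_m. \tag{20}
$$

Let $b=\max_{k\le M}P_k/(\kappa k+\sqrt k)$. We will show that $b^2\le C(b+1)$, which bounds $b$.

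Fix $m\le M/2$. Put $a_k=Y_ke^{-k/m}$ for $1\le k\le M$, and $a_k=0$ otherwise. Define

$$
\mu_p=\sum_kk^pa_k,\qquad\omega_p=\sum_{k\le M}k^pW_ka_k,\qquad\rho_p=\sum_{k>M}k^p(a*a)_k.
$$

By (4), $(a*a)_k=W_ka_k$ for $2\le k\le M$. Taking first and second moments gives

$$
2\mu_0\mu_1=\omega_1-a_1+\rho_1,\qquad2\mu_0\mu_2+2\mu_1^2=\omega_2-a_1+\rho_2.
$$

Eliminating $\mu_0$ and discarding negative terms, we get

$$
2\mu_1^3\le(\omega_2\mu_1-\omega_1\mu_2)+2\mu_2+\rho_2\mu_1. \tag{21}
$$

By (3) and the inequality $\log r\le2r^{1/4}$,

$$
\omega_2\mu_1-\omega_1\mu_2=\sum_{i,j\le M}ij^2a_ia_j(W_j-W_i)\le2\kappa\,\mu_{3/4}\,\mu_{9/4}.
$$

For $3/4\le p\le3$, the terms of $\mu_p$ with $k>m$ sum to at most $Cm^{p+1}Y_m$. By (20), this is at most $Cm^{p-1}P_m$. Hence

$$
\mu_1\ge P_m/e,\qquad\mu_2\le CmP_m,\qquad\mu_{9/4}\le Cm^{5/4}P_m.
$$

For $p=3/4$, summation by parts over $k\le m$, using $P_k\le b(\kappa k+\sqrt k)$, gives

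$$
\mu_{3/4}\le Cb\,m^{-1/4}(\kappa m+\sqrt m).
$$

It remains to bound $\rho_2$. If $i\le j\le M$ and $i+j>M$, then $j>M/2\ge m$, and there are at most $i$ such $j$ for each $i$. Therefore, by (20),

$$
\rho_2\le8M^2Y_me^{-M/(2m)}\mu_1\le16e\,(M/m)^2e^{-M/(2m)}\mu_1^2.
$$

Choose $C_0\ge2$ so that the right side is at most $\mu_1^2$ whenever $m\le M/C_0$. For such $m$, (21) becomes $\mu_1^3\le2\kappa\mu_{3/4}\mu_{9/4}+2\mu_2$. The bounds above then give

$$
P_m^2\le Cb\,\kappa m(\kappa m+\sqrt m)+Cm\le C(b+1)(\kappa m+\sqrt m)^2. \tag{22}
$$

If $M<C_0$, the lemma follows from $P_M\le2M^2$. Otherwise put $m_0=\lfloor M/C_0\rfloor$. For $m_0<m\le M$, monotonicity and (20) give

$$
P_m\le P_{m_0}+M^2Y_{m_0}\le(1+8C_0^2)P_{m_0}.
$$

So (22) holds for all $m\le M$ with a larger constant. Thus $b^2\le C(b+1)$, as required. ∎
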